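\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\LLip}{\textup{Log-Lip}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of global well-posedness\\ for the transport-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mecherbet and Sueur proved that the transport-Stokes system in $\R^3$ has a unique global solution, carried by a classical flow, for initial densities in $L^1\cap L^p$ with $p\geq 3$. We give a short proof of this theorem. One linear Gronwall inequality compares, in the supremum norm, the velocity of any weak solution with that of a regularized system. It yields existence, uniqueness and the flow map, for all $p\geq3$ and all times at once. The density may change sign, and for $p=3$ the flow is H\"older continuous of every exponent less than one. We also recover stability in the Wasserstein distance, with a better modulus for $p=3$.
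\end{abstract}

\tableofcontents

\section{Introduction and earlier results}

This note is about the Cauchy problem
\begin{equation}\label{TS}
\left\{
\begin{array}{rcll}
\partial_t\rho+\div(\rho u)&=&0,&\text{in }\R^+\times\R^3,\\
-\Delta u+\nabla q&=&-\rho e_3,&\text{in }\R^+\times\R^3,\\
\div u&=&0,&\text{in }\R^+\times\R^3,\\
u(t,x)&\to&0,&\text{as }|x|\to\infty,\\
\rho(0,\cdot)&=&\rho_0,&\text{in }\R^3,
\end{array}
\right.
\end{equation}
where $\R^+=[0,+\infty)$. The unknown $\rho$ is the density of a suspension settling under gravity, and $u$, $q$ are the velocity and pressure of the surrounding fluid. See \cite{Hofer,Mech1} for the derivation from a particle system.

Well-posedness was obtained for regular data in \cite{Hofer}, for bounded integrable data in \cite{Mech2,HS}, and for bounded data in domains with boundary in \cite{Leblond}. Mecherbet and Sueur \cite[Theorem 2.1]{MS} reached $L^1\cap L^p$ with $p\geq3$, and this is the theorem that we reprove. Their proof starts from a Wasserstein stability estimate, which uses optimal transport and, for $p=3$, Osgood's lemma. They then run an iteration on a short time interval and extract the velocity and the flow by compactness, treating $p=3$ and $p>3$ separately.

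Two other approaches have appeared since. Cobb \cite{Cobb} treats a fractional version of \eqref{TS} by Littlewood--Paley theory and transport estimates with loss of regularity. Inversi \cite{Inversi} builds solutions for $L^1$ data from the theory of regular Lagrangian flows, and proves a Wasserstein--Osgood estimate in a class slightly larger than $L^3$. For the analogous theorem of Yudovich \cite{Yudovich} on the 2D Euler equations, elementary proofs are given in \cite{MP,CS,DL}. Like \cite{MS}, they compare two non-Lipschitz flows through a nonlinear differential inequality. To deduce uniqueness among all distributional solutions from such a comparison, one needs a further theorem stating that every solution is carried by its flow; see \cite{AB} and the discussion in \cite{CS}.

Here we compare an arbitrary weak solution with the solution of a system whose kernel is regularized at scale $\eps$. The proof rests on two observations.
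\begin{itemize}
\item We may test the transport equation against \emph{the regularized kernel itself, composed with the regularized flow}. Since this flow preserves volume, we get a closed linear inequality for the supremum norm of the difference of the velocities. No distance between densities is needed, and the weak solution is not required to have a flow.
\item For $L^3$ densities, the Lipschitz constant of the regularized velocity is of order $|\ln\eps|^{2/3}$ at most. The Gronwall factor therefore grows more slowly than any negative power of $\eps$, on every bounded time interval.
\end{itemize}
As a result, the proof of the main theorem uses no optimal transport, no Osgood lemma, no compactness, no continuation in time and no theory of transport by rough fields. Beyond H\"older's inequality and the Cauchy--Lipschitz theory, we only need the classical estimates for the steady Stokes equations, to read off the regularity of $(u,q)$.

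Most ingredients have a history. The kernel is the regularized Stokeslet of \cite{CFM}. Equations with a Lipschitz kernel are solved by characteristics in \cite{Dobrushin}. Transporting the test function is the classical duality method; see \cite{CL} for nonlocal equations with smooth kernels. Using the equation to bound the convolution with a truncated kernel in $L^\infty$ is reminiscent of Serfati's identity for the Euler equations, see \cite{AKLN}. The exponent $2/3$ is that of the Brezis--Wainger embedding of $W^{2,3}(\R^3)$ \cite{BW}. It is known that such a modulus causes only an arbitrarily small loss of regularity in linear transport, see \cite[Chapter 3]{BCD} and the appendix of \cite{Cobb}. To our knowledge, what is new is the closed inequality \eqref{closed} below and the deduction of the whole theorem from it.

\section{Statement of the main results}

\subsection{Global well-posedness in \texorpdfstring{$L^1\cap L^p$ for $p\geq3$}{L1 and Lp for p at least 3}}

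All function spaces are over $\R^3$, and $3\leq p<\infty$. For $p>3$ we set $S_p:=W^{2,p}\times W^{1,p}$. We let $S_3$ be the space of pairs $(u,q)$ with $\nabla u\in W^{1,3}$, $q\in W^{1,3}$ and $u\in W^{1,r}$ for all $r\in(3,\infty)$, with the topology given by these norms. H\"older norms include the supremum norm. With $\ln_-:=\max(0,-\ln)$, the norm of $\LLip$ is
$$
\|u\|_\infty+\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|(1+\ln_-|x-y|)} .
$$
The symbol $\#$ denotes the push-forward of measures.

\begin{thm}\label{main}
Let $3\leq p<\infty$, $\mu:=1-3/p$ and $\rho_0\in L^1\cap L^p$. Then \eqref{TS} has exactly one distributional solution with
$$(u,q)\in C(\R^+,S_p),\qquad \rho\in C(\R^+,L^1\cap L^p).$$
It has the following properties.
\begin{enumerate}
\item[(i)] For all $t\geq0$, $\|\rho(t)\|_{L^1}=\|\rho_0\|_{L^1}$ and $\|\rho(t)\|_{L^p}=\|\rho_0\|_{L^p}$.
\item[(ii)] For all $t\geq0$,
\begin{align*}
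\|u(t)\|_{W^{2,p}}+\|q(t)\|_{W^{1,p}}&\leq C_p\|\rho(t)\|_{L^1\cap L^p}&&\text{if }p>3,\\
\|\nabla u(t)\|_{W^{1,3}}+\|u(t)\|_{W^{1,r}}+\|q(t)\|_{W^{1,3}}&\leq C_r\|\rho(t)\|_{L^1\cap L^3}&&\text{if }p=3,\ 3<r<\infty.
\end{align*}
\item[(iii)] $u\in C(\R^+,\LLip)$, and $u\in C(\R^+,C^{1,\mu})$ if $p>3$.
\item[(iv)] For all $s\geq0$ and $x\in\R^3$, the problem
\begin{equation}\label{ode}
\partial_tX(t,s,x)=u(t,X(t,s,x)),\qquad X(s,s,x)=x,
\end{equation}
has a unique solution on $\R^+$. We have $\rho(t)=X(t,0,\cdot)\#\rho_0$ and
$$
X(\cdot,s,\cdot)-\Id\in
\begin{cases}
C(\R^+,C^{1,\mu})&\text{if }p>3,\\
C(\R^+,C^{0,\alpha})\ \text{ for every }\alpha\in(0,1)&\text{if }p=3.
\end{cases}
$$
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Theorem 2.1]{MS} the densities are probability densities. This property is preserved by (iv). An $L^p$-continuous curve of probability densities is $L^1$-continuous by Scheff\'e's lemma, so our uniqueness class contains theirs. For $p=3$, the H\"older exponent obtained there for $t,s\in[0,T]$ is $e^{-CT}$, whereas (iv) allows any exponent less than one.
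\end{rem}

\begin{rem}
For $p=3$, the statement in \cite{MS} also lists $r=\infty$ in (ii). This endpoint has to be removed: $u$ is bounded, but $\nabla u$ may be unbounded already at $t=0$. Indeed, let $\rho_0(y)=c\,(|y|\,|\ln|y||)^{-1}$ on $\{|y|<1/2,\ y_1<0\}$ and $\rho_0=0$ elsewhere. For a suitable $c>0$ this is a probability density in $L^3$. The kernel $K_0$ in \eqref{kernel} below satisfies $\partial_1(K_0\cdot e_3)(x)\geq x_1/(8\pi|x|^3)$ for $x_1>0$. By Fatou's lemma,
$$
\liminf_{h\to0^+}\partial_1u_3(0,he_1)\geq\int\frac{|y_1|}{8\pi|y|^3}\rho_0(y)\,dy=c'\int_0^{1/2}\frac{dr}{r|\ln r|}=+\infty .
$$
\end{rem}

\subsection{Comparison with a regularized system}

For $\eps\geq0$ we introduce the divergence-free kernel
\begin{equation}\label{kernel}
K_\eps(x):=\frac1{8\pi}\big(\nabla\partial_3-e_3\Delta\big)\sqrt{|x|^2+\eps^2},
\qquad\text{so that}\qquad
K_0(x)=-\frac1{8\pi}\Big(\frac{e_3}{|x|}+\frac{x_3\,x}{|x|^3}\Big).
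\end{equation}
Thus $K_0$ is the Oseen tensor applied to $-e_3$. We write $\|f\|:=\|f\|_{L^1}+\|f\|_{L^3}$. Given $\rho_0\in L^1\cap L^3$ and $\eta\in[0,1]$, an \emph{$\eta$-solution} is a pair $(u,\rho)$ with $\rho\in C(\R^+,L^1\cap L^3)$ and
$$
\partial_t\rho+\div(\rho u)=0\ \text{ in distributions},\qquad u=K_\eta\star\rho,\qquad\rho(0)=\rho_0 .
$$
Theorem \ref{main} will follow from the next result.

\begin{prop}\label{comp}
Let $\rho_0\in L^1\cap L^3$ and $\eps\in(0,1]$. There is an $\eps$-solution $(u^\eps,\rho^\eps)$ such that $u^\eps$ has a volume-preserving $C^1$ flow $X^\eps$, such that $\rho^\eps(t)=X^\eps(t,0,\cdot)\#\rho_0$, and such that the following holds.

Let $0\leq\eta\leq\eps$, and let $(u,\rho)$ be any $\eta$-solution with $\|\rho(t)\|\leq R$ on $[0,T]$. Set
\begin{equation}\label{defL}
L=L_\eps:=AR\,(1+|\ln\eps|)^{2/3},
\end{equation}
where $A$ is an absolute constant. Then, for all $t,s\in[0,T]$, all $\varphi\in C^1_c(\R^3)$ and all integral curves $\gamma:[0,T]\to\R^3$ of $u$,
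\begin{align}
\|u(t)-u^\eps(t)\|_\infty&\leq\eps Le^{2Lt},\label{comp-u}\\
\Big|\int\varphi\,\big(\rho(t)-\rho^\eps(t)\big)\Big|&\leq\eps e^{3LT}R\,\|\nabla\varphi\|_\infty,\label{comp-rho}\\
|\gamma(t)-X^\eps(t,s,\gamma(s))|&\leq\eps e^{3LT}.\label{comp-X}
\end{align}
\end{prop}

Since $L_\eps=o(|\ln\eps|)$, we have
\begin{equation}\label{small}
\lim_{\eps\to0}\eps^\theta e^{ML_\eps}=0\qquad\text{for all }\theta>0,\ M>0 .
\end{equation}
In particular the three right-hand sides tend to zero with $\eps$, whatever $T$ and $R$ are. The case $\eta>0$ will give existence, and the case $\eta=0$ uniqueness. We prove Proposition \ref{comp} in Section \ref{sec-comp} and Theorem \ref{main} in Section \ref{sec-main}.

\subsection{Stability in the Wasserstein distance}

We do not need the stability estimate \cite[Theorem 2.2]{MS}, but the same computation gives it, as shown in Section \ref{sec-stab}. Let $W_1$ be the Wasserstein distance of order one.

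\begin{thm}\label{stab}
Let $\rho_1,\rho_2$ be two solutions given by Theorem \ref{main}, whose initial data are probability densities with $L^p$ norm at most $M$. Set $w(t):=W_1(\rho_1(t),\rho_2(t))$ and assume that $0<w(0)<\infty$. There is $C=C(p,M)$ such that, for all $t\geq0$,
$$
w(t)\leq
\begin{cases}
w(0)\,e^{Ct}&\text{if }p>3,\\
w(0)\exp\big(Ct\,(1+\ln_-w(0))^{2/3}\big)&\text{if }p=3.
\end{cases}
$$
\end{thm}

\begin{rem}
For $p=3$ the bound in \cite{MS} reads $w(t)\leq w(0)^{e^{-Ct}}$. It must be understood for small distances, since two translates of a solution by a vector of length $2$ stay at distance $2$. It follows from Theorem \ref{stab} as long as $w\leq1/e$. Indeed $w$ is Lipschitz, and restarting the estimate at each time gives $w'\leq2Cw\ln(1/w)$ almost everywhere.
\end{rem}

\subsection{A few questions not addressed here}

For $p<3$, the constant $L_\eps$ becomes a negative power of $\eps$ and \eqref{small} fails, so the method says nothing about uniqueness in that range. In a domain with boundary, one would need a divergence-free regularization of the Green function which is tangent to the boundary and satisfies Lemma \ref{lem-kernel}. We do not revisit the separate results of \cite{MS} on time analyticity and controllability.

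\section{A few preliminaries}

\subsection{The regularized kernel}

The norm of a matrix is always its operator norm.

\begin{lem}\label{lem-kernel}
There is an absolute constant $A$ with the following property. If $\|f\|\leq R$, $0<\eps\leq1$ and $0\leq\eta\leq\eps$, then $\|K_\eta\star f\|_\infty\leq AR$ and, with $L_\eps$ given by \eqref{defL},
\begin{align}
\big\|\,|\nabla K_\eps|\star|f|\,\big\|_\infty&\leq L_\eps,\label{K1}\\
\|(K_\eta-K_\eps)\star f\|_\infty&\leq\eps L_\eps.\label{K2}
\end{align}
If $p>3$, both estimates also hold with $C_p\|f\|_{L^1\cap L^p}$ in place of $L_\eps$.
\end{lem}

\begin{proof}
The map $(x,\eps)\mapsto K_\eps(x)$ is smooth and homogeneous of degree $-1$ on $\R^4\setminus\{0\}$. Hence $|K_\eta(x)|\leq C/|x|$ and $|\nabla K_\eps(x)|+|\partial_\eps K_\eps(x)|\leq C(|x|+\eps)^{-2}$. With $k(x):=|x|^{-1}(|x|+\eps)^{-1}$, it follows that
$$
|\nabla K_\eps(x)|\leq Ck(x),\qquad
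|K_\eta(x)-K_\eps(x)|\leq C\int_0^\eps\frac{d\tau}{(|x|+\tau)^2}=C\eps\,k(x).
$$
Outside the unit ball $B$ we have $k\leq1$, while
$$
\int_Bk^{3/2}=4\pi\int_0^1\frac{r^{1/2}\,dr}{(r+\eps)^{3/2}}\leq4\pi\int_0^1\frac{dr}{r+\eps}\leq4\pi(1+|\ln\eps|).
$$
H\"older's inequality gives $\|k\star|f|\|_\infty\leq\|f\|_{L^1}+\|k\|_{L^{3/2}(B)}\|f\|_{L^3}$, which proves \eqref{K1} and \eqref{K2}. The same inequality with $1/|x|$ in place of $k$ bounds $K_\eta\star f$. For the last claim, use instead $k\leq|x|^{-2}\in L^{p/(p-1)}(B)$.
\end{proof}

\subsection{The steady Stokes problem}

Let $P(x):=-x_3/(4\pi|x|^3)$. We use the following classical fact, see \cite[Section IV.2]{Galdi}. For $f\in C_c^\infty$, the potentials $u=K_0\star f$ and $q=P\star f$ solve
\begin{equation}\label{stokes}
-\Delta u+\nabla q=-fe_3,\qquad\div u=0,
\end{equation}
and satisfy the Calder\'on--Zygmund inequality $\|\nabla^2u\|_{L^p}+\|\nabla q\|_{L^p}\leq C_p\|f\|_{L^p}$.

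\begin{lem}\label{lem-stokes}
The linear map $f\mapsto(u,q)=(K_0\star f,P\star f)$ is continuous from $L^1\cap L^p$ to $S_p$. It gives the only solution of \eqref{stokes} in $S_p$, and $u$ vanishes at infinity. The map $f\mapsto u$ is also continuous into $\LLip$, and into $C^{1,\mu}$ if $p>3$.
\end{lem}

\begin{proof}
We have $|K_0|\leq C|x|^{-1}$ and $|\nabla K_0|+|P|\leq C|x|^{-2}$. Split these kernels at $|x|=1$ and apply Young's inequality, with $f\in L^3$ for the inner part and $f\in L^1$ for the outer part. This gives
$$
\|u\|_{L^r}\leq C_r\|f\|\quad(3<r\leq\infty),\qquad
\|\nabla u\|_{L^r}+\|q\|_{L^r}\leq C_r\|f\|\quad(3\leq r<\infty).
$$
Together with the fact recalled above and the density of $C_c^\infty$, this proves \eqref{stokes} and the continuity into $S_p$. Morrey's embedding gives the decay of $u\in W^{1,4}$ and the claim about $C^{1,\mu}$. If $(u,q)\in S_p$ solves \eqref{stokes} with $f=0$, then $q$ is harmonic and in $L^p$, so $q=0$. Then $u$ is harmonic and in some $L^r$ with $r<\infty$, so $u=0$.

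Finally, if $\eps:=|x-y|\in(0,1]$, then \eqref{K1} and \eqref{K2} with $R=\|f\|$ give
$$
|u(x)-u(y)|\leq2\|u-K_\eps\star f\|_\infty+\eps\|\nabla K_\eps\star f\|_\infty\leq3\eps L_\eps .
$$
As $\|u\|_\infty\leq A\|f\|$, the norm of $u$ in $\LLip$ is at most $4A\|f\|$.
\end{proof}

\subsection{Incompressible flows}

Let $v$ be a bounded continuous vector field on $\R^+\times\R^3$. We call a continuous map $Y:\R^+\times\R^+\times\R^3\to\R^3$ an \emph{incompressible flow} of $v$ if, for all $t,s,x$ and all $g\in C_c(\R^3)$,
\begin{equation}\label{flow}
\begin{gathered}
Y(t,s,x)=x+\int_s^tv(\tau,Y(\tau,s,x))\,d\tau,\\
Y(s,t,Y(t,s,x))=x,\qquad\int g(Y(t,s,y))\,dy=\int g(y)\,dy .
\end{gathered}
\end{equation}
Suppose that $\div v=0$ and that $\nabla v$ is continuous with $|\nabla v|\leq L$. Then, by the Cauchy--Lipschitz and Liouville theorems, $v$ has a unique incompressible flow. It is $C^1$ in all variables, and $|\nabla Y(t,s,\cdot)|\leq e^{L|t-s|}$.

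\begin{lem}\label{lem-push}
Let $Y$ be an incompressible flow of a bounded continuous field $v$, and let $\rho_0\in L^1\cap L^p$. Then $\sigma(t):=Y(t,0,\cdot)\#\rho_0=\rho_0\circ Y(0,t,\cdot)$ belongs to $C(\R^+,L^1\cap L^p)$, has constant $L^r$ norm for $1\leq r\leq p$, and solves $\partial_t\sigma+\div(\sigma v)=0$.
\end{lem}

\begin{proof}
Composition with $Y(0,t,\cdot)$ is an isometry of $L^r$. For $g\in C_c$, the map $t\mapsto g\circ Y(0,t,\cdot)$ is continuous in $L^r$ by dominated convergence, since $|Y(0,t,x)-x|\leq t\|v\|_\infty$. By density the same holds for $g=\rho_0$. Finally, for $\psi\in C_c^\infty((0,\infty)\times\R^3)$,
\[
\iint\sigma\,(\partial_t\psi+v\cdot\nabla\psi)\,dx\,dt=\int\rho_0(x)\int_0^\infty\frac{d}{dt}\big[\psi(t,Y(t,0,x))\big]\,dt\,dx=0 .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{comp}}\label{sec-comp}

\subsection{The regularized solution}

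The kernel $K_\eps$ is smooth and bounded, as are all its derivatives. Hence
$$
F(Z)(x):=\int K_\eps\big(x+Z(x)-y-Z(y)\big)\rho_0(y)\,dy
$$
defines a globally Lipschitz map of the Banach space $C_b(\R^3,\R^3)$ of bounded continuous fields into itself. Let $Z$ be the global solution of $Z'=F(Z)$, $Z(0)=0$, and set
\begin{equation}\label{ueps}
u^\eps(t,x):=\int K_\eps\big(x-y-Z(t,y)\big)\rho_0(y)\,dy .
\end{equation}
This field is divergence-free, and $u^\eps$, $\nabla u^\eps$ are bounded and continuous. Let $X^\eps$ be its incompressible flow, and $\rho^\eps(t):=X^\eps(t,0,\cdot)\#\rho_0$. The equation for $Z$ says that $y+Z(t,y)=X^\eps(t,0,y)$, so \eqref{ueps} reads $u^\eps=K_\eps\star\rho^\eps$. By Lemma \ref{lem-push}, $(u^\eps,\rho^\eps)$ is an $\eps$-solution and $\|\rho^\eps(t)\|=\|\rho_0\|\leq R$. Lemma \ref{lem-kernel} then gives
\begin{equation}\label{lip}
|u^\eps|\leq AR,\qquad|\nabla u^\eps|\leq L,\qquad|\nabla X^\eps(t,s,\cdot)|\leq e^{L|t-s|}.
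\end{equation}

\subsection{A duality identity}

Let $\rho\in C(\R^+,L^1)$ be a distributional solution of $\partial_t\rho+\div(\rho u)=0$, with $u$ bounded on $[0,t]\times\R^3$. Write $C^1_b$ for the $C^1$ functions which are bounded together with their first derivatives. Since $\rho$ and $\rho u$ are integrable, truncating and mollifying the test function gives
\begin{equation}\label{weak}
\int\psi(t)\rho(t)-\int\psi(0)\rho(0)=\int_0^t\!\!\int\rho\,(\partial_s\psi+u\cdot\nabla\psi)\,dy\,ds
\qquad\text{for all }\psi\in C_b^1([0,t]\times\R^3).
\end{equation}
Given $\varphi\in C^1_b(\R^3)$, scalar or vector valued, we choose $\psi(s,y):=\varphi(X^\eps(t,s,y))$. This function is constant along the trajectories of $u^\eps$, so $\partial_s\psi+u^\eps\cdot\nabla\psi=0$. By \eqref{lip},
\begin{equation}\label{gradpsi}
|\nabla\psi(s,y)|\leq e^{L(t-s)}\,|\nabla\varphi|(X^\eps(t,s,y)),
\end{equation}
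and in particular $\psi\in C^1_b$. Subtracting from \eqref{weak} the same identity for $(u^\eps,\rho^\eps)$, we obtain
\begin{equation}\label{dual}
\int\varphi\,(\rho-\rho^\eps)(t)=\int\psi(0)\,(\rho-\rho^\eps)(0)+\int_0^t\!\!\int\rho\,(u-u^\eps)\cdot\nabla\psi\,dy\,ds .
\end{equation}

\subsection{Estimate of the velocity}

Let now $(u,\rho)$ be the $\eta$-solution of the statement. The function $D(t):=\|u(t)-u^\eps(t)\|_\infty$ is finite and continuous, by the first bound of Lemma \ref{lem-kernel}. As $\rho(0)=\rho^\eps(0)$, \eqref{gradpsi} and \eqref{dual} yield
\begin{equation}\label{dual2}
\Big|\int\varphi\,(\rho-\rho^\eps)(t)\Big|\leq\int_0^te^{L(t-s)}D(s)\int|\nabla\varphi(z)|\,|f_{s,t}(z)|\,dz\,ds,
\qquad f_{s,t}:=\rho(s,X^\eps(s,t,\cdot)).
\end{equation}
Here we made the change of variables $z=X^\eps(t,s,y)$. It preserves volume, so that $\|f_{s,t}\|=\|\rho(s)\|\leq R$.

Fix $x\in\R^3$ and take $\varphi=K_\eps(x-\cdot)$. The left-hand side of \eqref{dual2} becomes $|K_\eps\star(\rho-\rho^\eps)(t,x)|$. The inner integral on the right becomes $(|\nabla K_\eps|\star|f_{s,t}|)(x)$, which is at most $L$ by \eqref{K1}. Now
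$$
u-u^\eps=(K_\eta-K_\eps)\star\rho+K_\eps\star(\rho-\rho^\eps),
$$
and the first term is bounded by $\eps L$ according to \eqref{K2}. Taking the supremum over $x$, we arrive at
\begin{equation}\label{closed}
D(t)\leq\eps L+L\int_0^te^{L(t-s)}D(s)\,ds .
\end{equation}
Gronwall's lemma, applied to $e^{-Lt}D(t)$, gives $D(t)\leq\eps Le^{2Lt}$. This is \eqref{comp-u}.

\subsection{Estimates of the density and of the trajectories}

By \eqref{comp-u}, we have $e^{LT}\int_0^TD\leq\eps e^{3LT}$. Thus \eqref{comp-rho} follows from \eqref{dual2} and $\|f_{s,t}\|_{L^1}\leq R$. Next, $h(t):=\gamma(t)-X^\eps(t,s,\gamma(s))$ satisfies $h(s)=0$ and, by \eqref{lip}, $|h'|\leq D+L|h|$. Gronwall's lemma gives $|h|\leq e^{LT}\int_0^TD$ on $[0,T]$, hence \eqref{comp-X}. \qed

\section{Proof of Theorem \ref{main}}\label{sec-main}

Note that $\rho_0\in L^1\cap L^p\subset L^1\cap L^3$. Throughout this section $T>0$ is arbitrary.

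\subsection{Existence}

We apply Proposition \ref{comp} to $(u^\eta,\rho^\eta)$ for $0<\eta\leq\eps$, with $R=\|\rho_0\|$. By \eqref{comp-u}, \eqref{comp-X} and \eqref{small}, the families $u^\eps$ and $X^\eps$ are uniformly Cauchy as $\eps\to0$, on $[0,T]\times\R^3$ and $[0,T]^2\times\R^3$ respectively. Their limits $u$ and $X$ are continuous, and $|u|\leq AR$. The three identities \eqref{flow} pass to the limit; for the last one, note that $|X^\eps(t,s,y)-y|\leq ART$ keeps the supports in a fixed ball. So $X$ is an incompressible flow of $u$.

Set $\rho(t):=X(t,0,\cdot)\#\rho_0$. By Lemma \ref{lem-push}, $\rho$ belongs to $C(\R^+,L^1\cap L^p)$, satisfies (i) and solves the transport equation with velocity $u$. To identify $u$, we write \eqref{K2} for $f=\rho^\eta(t)$:
$$
\Big|u^\eta(t,x)-\int K_\eps\big(x-X^\eta(t,0,y)\big)\rho_0(y)\,dy\Big|\leq\eps L_\eps .
$$
Letting $\eta\to0$ gives $|u-K_\eps\star\rho|\leq\eps L_\eps$. By \eqref{K2} again, $|u-K_0\star\rho|\leq2\eps L_\eps$ for every $\eps$, so $u=K_0\star\rho$. We set $q:=P\star\rho$. By Lemma \ref{lem-stokes}, $(u,q,\rho)$ solves \eqref{TS} in the required class and satisfies (ii) and (iii).

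\subsection{Uniqueness}

Let $(\tilde u,\tilde q,\tilde\rho)$ be any solution in the class of the theorem. By Lemma \ref{lem-stokes}, $(\tilde u,\tilde q)=(K_0\star\tilde\rho,P\star\tilde\rho)$, so $(\tilde u,\tilde\rho)$ is a $0$-solution. Apply \eqref{comp-rho} and \eqref{small} with $R=\max_{[0,T]}\|\tilde\rho\|$. They show that, for every $t\leq T$, $\tilde\rho(t)$ is the distributional limit of $\rho^\eps(t)$. Since $\rho^\eps$ depends only on $\rho_0$ and $\eps$, the solution is unique.

In the same way, \eqref{comp-X} with $\eta=0$ shows that any solution of \eqref{ode} is the limit of $X^\eps(\cdot,s,x)$. It therefore equals $X(\cdot,s,x)$.

\subsection{Regularity of the flow map}

It remains to prove the last claim of (iv). We have $X(t,s,x)-x=\int_s^tu(\tau,X(\tau,s,x))\,d\tau$. So it suffices to bound $u(t,X(t,s,\cdot))$ in the relevant H\"older space, uniformly for $t,s\in[0,T]$.

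Let $\alpha\in(0,1)$ and $\eps:=|x-y|\in(0,1]$. By \eqref{comp-X}, \eqref{lip} and \eqref{small},
$$
|X(t,s,x)-X(t,s,y)|\leq2\eps e^{3TL_\eps}+\eps e^{TL_\eps}\leq C_{\alpha,R,T}\,|x-y|^\alpha .
$$
Since $u(t)$ is bounded in $\LLip\subset C^{0,\alpha}$, the field $u(t,X(t,s,\cdot))$ is bounded in $C^{0,\alpha^2}$. As $\alpha<1$ is arbitrary, this settles the case $p=3$.

If $p>3$, then $u\in C(\R^+,C^{1,\mu})$. Hence $X$ is $C^1$, and $J:=\nabla X$ solves $\partial_tJ=GJ$ with $J|_{t=s}=\Id$ and $G:=(\nabla u)(t,X)$. By Gronwall's lemma $J$ is bounded, so $G$ is bounded in $C^{0,\mu}$. Gronwall's lemma for $J(t,s,x)-J(t,s,y)$ then bounds $J$ in $C^{0,\mu}$. Thus $\nabla[u(t,X)]=GJ$ is bounded in $C^{0,\mu}$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{stab}}\label{sec-stab}

We use the Kantorovich--Rubinstein formula \cite[Theorem 1.14]{Villani}: for probability measures $\nu_1,\nu_2$, the distance $W_1(\nu_1,\nu_2)$ is the supremum of $\int\varphi\,d(\nu_1-\nu_2)$ over bounded $1$-Lipschitz functions $\varphi$. By mollification we may restrict to $\varphi\in C^1_b$.

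Let $\eps:=\min(1,w(0))$, and let $(u_2^\eps,\rho_2^\eps)$ be the regularized solution with datum $\rho_2(0)$. By Lemma \ref{lem-kernel}, \eqref{K1} and \eqref{K2} hold for all the densities involved, with $L=C(M)(1+|\ln\eps|)^{2/3}$ if $p=3$ and with $L=C(p,M)$ if $p>3$. Hence \eqref{gradpsi} holds with the same $L$.

For $i=1,2$ set $d_i(t):=W_1(\rho_i(t),\rho_2^\eps(t))$. These functions are finite and Lipschitz, because the densities are carried by flows of bounded speed. From \eqref{gradpsi} and \eqref{dual},
$$
d_i(t)\leq e^{Lt}d_i(0)+\int_0^te^{L(t-s)}\int\rho_i\,|u_i-u_2^\eps|\,dx\,ds .
$$
At a fixed time $s$, choose a measurable field $\xi$ with $|\xi|\leq1$ and $\xi\cdot K_\eps\star(\rho_i-\rho_2^\eps)=|K_\eps\star(\rho_i-\rho_2^\eps)|$. The function $g(y):=\int\rho_i(x)\,\xi(x)\cdot K_\eps(x-y)\,dx$ is bounded. It is $L$-Lipschitz by \eqref{K1}, as $K_\eps$ is even. By \eqref{K2} and Fubini's theorem,
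$$
\int\rho_i\,|u_i-u_2^\eps|\leq\eps L+\int g\,(\rho_i-\rho_2^\eps)\leq\eps L+Ld_i(s).
$$
Gronwall's lemma, applied to $e^{-Lt}d_i(t)$, gives $d_i(t)\leq(d_i(0)+\eps Lt)e^{2Lt}$. Since $d_1(0)=w(0)$, $d_2(0)=0$ and $\eps\leq w(0)$, we conclude that
$$
w(t)\leq d_1(t)+d_2(t)\leq w(0)(1+2Lt)e^{2Lt}\leq w(0)\,e^{4Lt}.
$$
As $|\ln\eps|=\ln_-w(0)$, this is the claimed estimate in both cases. \qed

\end{document}
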